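\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\epsilon}
\newcommand{\ds}{\mathrm{d_s}}
\newcommand{\dw}{\mathrm{d_w}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\newcommand{\Xw}{X_{\mathrm{w}}}
\newcommand{\AAs}{\mathscr{A}_{\mathrm{s}}}
\newcommand{\AAw}{\mathscr{A}_{\mathrm{w}}}
\newcommand{\WWs}{\Omega_{\mathrm{s}}}
\newcommand{\WWw}{\Omega_{\mathrm{w}}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Pullback Attractors via Nested Compact Sets]
{Pullback Attractors for Generalized Evolutionary Systems via Nested Compact Sets}
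\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheskidov and Kavlie proved that every generalized evolutionary system has a
weak pullback attractor. They described it by complete trajectories, gave
conditions under which it is strong, and applied these results to the 3D
Navier-Stokes equations. We derive the existence, the structure, and the
energy criterion for strong attraction from one elementary lemma on images of
nested compact sets. We then verify the hypotheses for Leray-Hopf solutions
directly from their Fourier coefficients. The argument shows that the force
need not be normal for the strong result. The tracking properties in the
original paper fail as stated. We give a counterexample and obtain corrected
versions from the same lemma.
\end{abstract}

\maketitle

\section{Introduction}

A pullback attractor describes the states which a nonautonomous system can
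occupy at a given time if it was started in the remote past. The notion goes
back to work on random and nonautonomous dynamics such as that of Crauel and
Flandoli \cite{CF94}, and it is closely related to the kernel sections of
Chepyzhov and Vishik \cite{CV02}. For the general theory, see the book of
Carvalho, Langa, and Robinson \cite{CLR13} and the survey of Zelik
\cite{Z23}, which treats attractors in Hausdorff spaces.

For the 3D Navier-Stokes equations (NSEs), one needs a theory which does not
rely on uniqueness. In the autonomous case, Foias and Temam constructed a weak
global attractor \cite{FT87} and Sell constructed a trajectory attractor
\cite{S96}. Ball \cite{B97} and Rosa \cite{R06} found regularity conditions
under which attraction is strong. Cheskidov and Foias \cite{CF06} and
Cheskidov \cite{C09} developed evolutionary systems, whose axioms are known
properties of Leray-Hopf solutions. Cheskidov and Lu \cite{CL14} and Lu
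\cite{L23} extended this approach to uniform and trajectory attractors.
Vorotnikov \cite{V11} constructed pullback attractors for a class of weak
solutions as sections of minimal pullback trajectory attractors.

In their paper \cite{CK}, Cheskidov and Kavlie dropped the shift invariance
from the definition of an evolutionary system. Their main result is that a
weak pullback attractor $\AAw(t)$ always exists, and that it is the weak
closure of the strong pullback attractor $\AAs(t)$ whenever the latter exists.
When the sets of trajectories are compact, as they are for the 3D NSEs, they
show that
\begin{equation}\label{intro}
\AAw(t)=\{v(t): v\text{ is a complete trajectory}\}.
\end{equation}
Under an energy inequality and a.e.\ strong convergence, this set is a compact
strong attractor if the complete trajectories are strongly continuous. Their
proofs follow the pattern of \cite{C09}. One first studies omega-limit sets,
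and then establishes quasi-invariance, tracking, and asymptotic compactness,
each by its own extraction of subsequences.

In this paper, we replace that chain by one observation. The sets of
trajectories defined on $[s,\infty)$ form a nested family of compact sets,
whose intersection is the set of complete trajectories. A map carries this
intersection to the attractor of the images, provided that it is continuous
\emph{at the points of the intersection}. Evaluation at time $t$ with values
in the weak topology gives \eqref{intro}. The same evaluation with values in
the strong topology gives the strong attractor. Restriction to a time interval
gives tracking. For continuous maps, the observation is standard in the theory
of inverse limits \cite[Ch.~I, \S9]{B}, and the case of the identity map is
used in \cite{V11}. Requiring continuity only on the intersection is what
allows the weak and strong theories to share a proof. The paper is arranged as
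follows, with references to \cite{CK} numbered as in its arXiv version.

First, in Section~\ref{setup}, we prove the lemma on nested sets and deduce
the existence theorem \cite[Theorem~2.11]{CK}. For completeness,
Section~\ref{strong} gives the classical argument for asymptotically compact
systems \cite[Theorem~4.3]{CK}. The constructions of attractors in the later
sections do not depend on it.

In Section~\ref{tracking}, we apply the lemma to trajectories and obtain the
structure theorem \cite[Theorem~5.8]{CK}. One clause of that theorem has to be
changed. The tracking statements in \cite[Theorems~5.6--5.8,
Corollary~5.9]{CK} compare a trajectory with a complete one from its own
initial time onward, and Example~\ref{counter} shows that they are false in
this form. We prove tracking on a fixed time interval instead. Since the proof
of \eqref{intro} in \cite{CK} invokes tracking, our proof also removes that
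dependence.

Next, Section~\ref{energy} proves the energy criterion
\cite[Theorem~6.2, Corollary~6.3]{CK} under weaker hypotheses. The continuity
of evaluation comes from the energy argument of \cite{C09}, which has
precursors in \cite{B97} and \cite{R06}. As in \cite{L23}, we obtain strong
attraction for whole pieces of trajectories.

Finally, Section~\ref{nse} proves the results on the 3D NSEs
\cite[Theorems~8.9 and 8.12]{CK}, again with tracking corrected. The only
result on these equations which we quote is the existence theorem of Leray and
Hopf, as in \cite{CK}. For compactness we return to the method of Hopf
\cite{H51}, which needs neither a norm estimate on the time derivative nor an
Aubin-Lions theorem. We get the absorbing ball by averaging the energy
inequality over its starting time, in place of a distributional Gronwall
argument. The normality of the force, a condition from \cite{LWZ05} which is
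assumed in \cite[Theorem~8.12]{CK}, turns out to be unnecessary. We do not
revisit the comparison with global and uniform attractors in
\cite[Section~7]{CK}.

\section{Generalized Evolutionary System}\label{setup}

\subsection{Preliminaries}
Let $X$ be a set with a strong metric $\ds$ and a weak metric $\dw$, and write
$\Xs$ and $\Xw$ for the two metric spaces. As in \cite{CF06}, we assume that
$\Xw$ is compact and that the identity $\Xs\to\Xw$ is uniformly continuous.
The space $C([a,\infty);\Xw)$ carries the metric of locally uniform
convergence,
\[
\rho_a(u,v):=\sum_{n\ge1}2^{-n}\frac{m_n}{1+m_n},\qquad
m_n:=\sup_{a\le t\le a+n}\dw(u(t),v(t)).
\]

\begin{define}[\cite{CK}]\label{GES}
A generalized evolutionary system $\EE$ consists of sets $\EE_s$, $s\in\R$, of
functions $[s,\infty)\to X$, called trajectories, such that
\begin{enumerate}
\item each $\EE_s$ is nonempty;
\item $u|_{[s,\infty)}\in\EE_s$ whenever $u\in\EE_r$ and $r\le s$.
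\end{enumerate}
A function $v:\R\to X$ is a complete trajectory if $v|_{[s,\infty)}\in\EE_s$
for every $s$. We denote the set of complete trajectories by $\KK$.
\end{define}

In \cite{CK}, these sets are written $\EE([s,\infty))$ and
$\EE((-\infty,\infty))$. Put
\[
P(t,s)X:=\{u(t):u\in\EE_s\},\qquad \II(t):=\{v(t):v\in\KK\}.
\]
Restricting trajectories, we see that
\begin{equation}\label{nested}
\II(t)\subseteq P(t,r)X\subseteq P(t,s)X,\qquad r\le s\le t.
\end{equation}

\subsection{Nested Sets and Pullback Attractors}
We call a family of nonempty sets $(K_s)_{s\le a}$ nested if
$K_r\subseteq K_s$ for $r\le s$. In a metric space $(Y,d)$, we write
$B(A,\ee):=\{y:d(y,A)<\ee\}$.

\begin{define}
A set $A\subseteq Y$ attracts a nested family $(K_s)$ in $Y$ if, for each
$\ee>0$, we have $K_s\subseteq B(A,\ee)$ for some $s$, and hence for all
smaller $s$. An attractor of the family is a minimal closed attracting set.
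The limit set of the family is $\Omega:=\bigcap_s\overline{K_s}$.

A family $\AAw(t)$ is a weak pullback attractor of $\EE$ if, for each $t$, the
set $\AAw(t)$ is an attractor of $(P(t,s)X)_{s\le t}$ in $\Xw$. Replacing
$\Xw$ by $\Xs$ defines a strong pullback attractor $\AAs(t)$. The
corresponding limit sets are denoted by $\WWw(t)$ and $\WWs(t)$.
\end{define}

By \eqref{nested}, these are the pullback attractors and the omega-limit sets
$\WWw(X,t)$, $\WWs(X,t)$ of \cite{CK}. Strong closures lie in weak closures,
so
\begin{equation}\label{chain}
\II(t)\subseteq\WWs(t)\subseteq\WWw(t).
\end{equation}

\begin{lem}\label{minimal}
Every closed attracting set contains $\Omega$. An attractor exists if and only
if $\Omega$ attracts, and then it equals $\Omega$.
\end{lem}

\begin{proof}
If $A$ attracts, then $d(x,A)\le\ee$ for every $x\in\Omega$ and $\ee>0$. This
gives the first claim, and shows that $\Omega$ is the attractor if it
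attracts. Conversely, let $A$ be an attractor, and fix $s$ and $\delta>0$. The
closed set $\{x\in A:d(x,K_s)\le\delta\}$ still attracts, because it contains
every point of $A$ within $\delta$ of $K_r$ when $r\le s$. By minimality, it
is all of $A$. As $s$ and $\delta$ are arbitrary, $A\subseteq\Omega$.
\end{proof}

The next lemma is our main tool.

\begin{lem}\label{main}
Let $(F_s)$ be a nested family of closed subsets of a compact topological
space $Z$, and let $F:=\bigcap_sF_s$. Suppose that $\Phi:Z\to Y$ is continuous
at each point of $F$. Then $\Phi(F)$ is nonempty and compact, and it is the
attractor of $(\Phi(F_s))$.
\end{lem}

\begin{proof}
Since $Z$ is compact, $F$ is nonempty and compact, and hence so is $\Phi(F)$.
Given $\ee>0$, the interior $U$ of $\Phi^{-1}(B(\Phi(F),\ee))$ contains $F$.
The closed sets $F_s\setminus U$ decrease to the empty set, so one of them is
empty. Thus, $\Phi(F)$ attracts. It lies in every $\Phi(F_s)$, hence in the
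limit set, and so it is the attractor by Lemma~\ref{minimal}.
\end{proof}

\begin{thm}\label{exists}
For every generalized evolutionary system, the weak pullback attractor exists.
It is the nonempty, weakly compact set $\AAw(t)=\WWw(t)$. If the strong
pullback attractor exists, then $\AAs(t)=\WWs(t)$ and
$\overline{\AAs(t)}^{\,\mathrm w}=\AAw(t)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{main} to the identity map of $\Xw$ and the weak closures of
the sets $P(t,s)X$. We find that $\WWw(t)$ is nonempty, weakly compact, and
weakly attracting, so it is the weak attractor by Lemma~\ref{minimal}. If
$\AAs(t)$ exists, then it equals $\WWs(t)$, and its weak closure lies in
$\WWw(t)$ by \eqref{chain}. By uniform continuity of $\Xs\to\Xw$, this weak
closure is weakly attracting, so it also contains $\WWw(t)$.
\end{proof}

\section{Asymptotic Compactness and the Strong Attractor}\label{strong}

\begin{define}
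The system $\EE$ is pullback asymptotically compact if, for each $t$, every
sequence $x_n\in P(t,s_n)X$ with $s_n\to-\infty$ is relatively compact in
$\Xs$.
\end{define}

\begin{thm}\label{pac}
The system $\EE$ is pullback asymptotically compact if and only if it has a
strongly compact strong pullback attractor. In this case, $\AAs(t)=\AAw(t)$.
\end{thm}

\begin{proof}
Assume asymptotic compactness. Every sequence as in the definition has a
strong cluster point, which lies in $\WWs(t)$ by \eqref{nested}. No such
sequence can therefore stay outside an $\ee$-neighborhood of $\WWs(t)$. Hence,
$\WWs(t)$ attracts strongly and is the strong attractor. If $y_n\in\WWs(t)$,
there are $x_n\in P(t,t-n)X$ with $\ds(x_n,y_n)<1/n$, so $y_n$ also has a
cluster point in $\WWs(t)$. Thus, $\AAs(t)$ is strongly compact. It is then
weakly closed, and equals $\AAw(t)$ by Theorem~\ref{exists}. The converse
holds because a sequence whose distance to a compact set tends to zero is
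relatively compact.
\end{proof}

\section{Complete Trajectories, Invariance, and Tracking}\label{tracking}

In this section and the next, we assume the following.
\begin{enumerate}
\item[A1] For every $s$, the set $\EE_s$ is a compact subset of
$C([s,\infty);\Xw)$.
\end{enumerate}
We give $\EE_s$ the metric $\rho_s$. If $\Phi$ is a map on $\EE_a$ and $u$ is
defined on a larger interval, then $\Phi(u)$ means $\Phi(u|_{[a,\infty)})$.

\begin{thm}\label{transfer}
Assume A1. Let $\Phi$ be a map from $\EE_a$ to a metric space which is
continuous at $v|_{[a,\infty)}$ for each $v\in\KK$. Then $\Phi(\KK)$ is
nonempty and compact, and it is the attractor of $(\Phi(\EE_s))_{s\le a}$.
\end{thm}

\begin{proof}
The product $Z:=\Xw^{(-\infty,a)}\times\EE_a$ is compact by Tychonoff's
theorem. We regard its elements as functions $\R\to X$. For $s\le a$, let
\[
F_s:=\{u\in Z:u|_{[s,\infty)}\in\EE_s\}.
\]
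By Definition~\ref{GES}, this family is nested, $\bigcap_sF_s=\KK$, and
$\Phi(F_s)=\Phi(\EE_s)$. By A1, the set $\EE_s$ is compact, hence closed, in
the coarser Hausdorff topology of pointwise convergence on
$\Xw^{[s,\infty)}$. The restriction map $Z\to\Xw^{[s,\infty)}$ is continuous,
so $F_s$ is closed. Now apply Lemma~\ref{main} to the projection $Z\to\EE_a$
followed by $\Phi$.
\end{proof}

\begin{define}[\cite{CK}]
A family $\BB(t)\subseteq X$ is pullback invariant if
\[
\BB(t)=\{v(t):v\in\KK,\ v(s)\in\BB(s)\}\qquad\text{for all }s\le t.
\]
It is pullback quasi-invariant if each point of $\BB(t)$ equals $v(t)$ for
some $v\in\KK$ such that $v(s)\in\BB(s)$ for all $s\le t$.
\end{define}

\begin{cor}\label{structure}
Assume A1. Then the following hold.
\begin{enumerate}
\item $\AAw(t)=\WWw(t)=\WWs(t)=\II(t)$. In particular, $\AAs(t)=\AAw(t)$ if
the strong pullback attractor exists.
\item $\AAw(t)$ is the largest pullback invariant family and the largest
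pullback quasi-invariant family.
\item For $a\in\R$ and $\ee>0$, there is $s_0\le a$ such that every
$u\in\EE_s$ with $s\le s_0$ satisfies $\rho_a(u,v)<\ee$ for some $v\in\KK$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{transfer}, with $a=t$ and $\Phi(u)=u(t)\in\Xw$, says that
$\II(t)$ is the weak attractor. The rest of (1) follows from \eqref{chain} and
Theorem~\ref{exists}. By its definition, $\II(t)$ has both properties in (2).
Any family with either property consists of values of complete trajectories,
and so lies in $\II(t)$. Part (3) is Theorem~\ref{transfer} for the identity
map of $\EE_a$.
\end{proof}

The tracking statements of \cite{CK} have $\rho_s$ in place of $\rho_a$, and
use the interval $[s,s+T]$ in the strong case. The next example shows that
neither version holds.

\begin{ex}\label{counter}
Let $X=[-1,1]$, with the usual distance as both metrics, and let
$\EE_s=\{t\mapsto ce^{s-t}:\abs{c}\le1\}$. This system satisfies A1 and is
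pullback asymptotically compact. Its only complete trajectory is $0$. However,
for every $s$, the trajectory $u(t)=e^{s-t}$ has $\ds(u(s),0)=1$ and
$\rho_s(u,0)=1/2$.
\end{ex}

\section{Energy Inequality}\label{energy}

Suppose now that $X$ is a subset of a Banach space $H$, that
$\ds(x,y)=\abs{x-y}$, and that $\dw$ induces the weak topology. Suppose also
that $H$ has the Radon-Riesz property: a weakly convergent sequence converges
strongly if its norms converge to the norm of the limit. We consider two more
assumptions.
\begin{enumerate}
\item[A2] For $s<b$ and $\ee>0$, there is $\delta>0$ such that, for all
$u\in\EE_s$ and $t\in(s,b]$, we have $\abs{u(t)}\le\abs{u(r)}+\ee$ for a.e.\
$r\in(s,t)$ with $t-r<\delta$.
\item[A3] If $u_n\to u$ in $\EE_s$, then a subsequence of $u_n$ converges to
$u$ strongly a.e.\ on $[s,\infty)$.
\end{enumerate}
Both follow from the assumptions with the same names in \cite{CK}. There,
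$\delta$ is independent of $b$, and the whole sequence converges a.e.

\begin{lem}\label{continuity}
Assume A1--A3, and let $s<a\le b$. If $u_n\to v$ in $\EE_s$ and $v$ is
strongly continuous, then $\sup_{[a,b]}\abs{u_n-v}\to0$.
\end{lem}

\begin{proof}
Suppose not. After passing to a subsequence, there are $t_n\to t$ in $[a,b]$
with $\inf_n\abs{u_n(t_n)-v(t_n)}>0$, and $u_n\to v$ strongly a.e.\ by A3.
Since the weak convergence is locally uniform, $u_n(t_n)\to v(t)$ weakly. Fix
$\ee>0$ and take $\delta$ from A2. Discarding countably many null sets, we
find that
\[
\limsup_n\abs{u_n(t_n)}\le\lim_n\abs{u_n(r)}+\ee=\abs{v(r)}+\ee
\]
for a.e.\ $r\in(s,t)$ with $t-r<\delta$. Letting $r\uparrow t$ and then
$\ee\to0$ gives $\limsup_n\abs{u_n(t_n)}\le\abs{v(t)}$. By weak lower
semicontinuity of the norm and the Radon-Riesz property, $u_n(t_n)\to v(t)$
strongly. As $v(t_n)\to v(t)$ strongly too, we have a contradiction.
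\end{proof}

\begin{thm}\label{criterion}
Assume A1--A3, and suppose that every complete trajectory is strongly
continuous. Then $\AAw(t)=\II(t)$ is a strongly compact strong pullback
attractor, and $\EE$ is pullback asymptotically compact. Moreover, for
$a\le b$ and $\ee>0$, there is $s_0<a$ such that every $u\in\EE_s$ with
$s\le s_0$ satisfies $\sup_{[a,b]}\abs{u-v}<\ee$ for some $v\in\KK$.
\end{thm}

\begin{proof}
The weakly compact set $X$ is bounded, so $\sup_{[a,b]}\abs{u-v}$ is a metric
on the functions $[a,b]\to X$. By Lemma~\ref{continuity}, the map
$\Phi(u):=u|_{[a,b]}$ from $\EE_{a-1}$ to this metric space is continuous at
each complete trajectory. Theorem~\ref{transfer} gives the last claim. For
$a=b=t$, the metric space is $\Xs$, and the same theorem says that $\II(t)$ is
strongly compact and is the strong attractor. Asymptotic compactness follows
from Theorem~\ref{pac}.
\end{proof}

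\section{Application to the 3D Navier-Stokes Equations}\label{nse}

Let $H$ and $V$ be the spaces of mean-zero, divergence-free vector fields in
$L^2(\mathbb T^3)^3$ and $H^1(\mathbb T^3)^3$. We write $(\cdot,\cdot)$ and
$\abs{\cdot}$ for the inner product and norm of $H$, and give $V$ the norm
$\norm{u}:=\abs{\nabla u}$. With the Stokes operator $A$ and the projected
nonlinearity $B$, the equations read
\begin{equation}\label{NSE}
u'+\nu Au+B(u,u)=g,\qquad
\langle B(u,u),w\rangle=-\int_{\mathbb T^3}(u\otimes u):\nabla w\,dx,
\end{equation}
where $\nu>0$. The force $g\in L^2_{\mathrm{loc}}(\R;V')$ is assumed to be
translationally bounded:
\[
\norm{g}_{L^2_b}^2:=\sup_{t\in\R}\int_t^{t+1}\norm{g}_{V'}^2\,d\sigma<\infty.
\]
Let $w_j$, $j\ge1$, be an orthonormal basis of $H$ consisting of trigonometric
eigenfields of $A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Then
$\lambda_j\to\infty$ and $\norm{u}^2=\sum_j\lambda_j(u,w_j)^2$.

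\begin{define}
A weak solution on $I=[s,\infty)$ or $I=\R$ is a weakly continuous function
$u:I\to H$, belonging to $L^2_{\mathrm{loc}}(I;V)$, such that
\begin{equation}\label{weak}
(u(b)-u(a),w_j)=\int_a^b\Big(-\nu\lambda_j(u,w_j)
+\int_{\mathbb T^3}(u\otimes u):\nabla w_j\,dx
+\langle g,w_j\rangle\Big)d\sigma
\end{equation}
for all $j$ and all $a\le b$ in $I$. A time $r\in I$ is admissible for $u$ if
\begin{equation}\label{EI}
\abs{u(t)}^2+2\nu\int_r^t\norm{u}^2d\sigma
\le\abs{u(r)}^2+2\int_r^t\langle g,u\rangle\,d\sigma
\qquad\text{for all }t\ge r.
\end{equation}
If a.e.\ time is admissible, then $u$ is a Leray-Hopf solution. If the initial
time is admissible as well, then $u$ is a Leray solution.
\end{define}

Since $\norm{B(u,u)}_{V'}\le\norm{u}_{L^4}^2\le C\norm{u}^2$, the function
$g-\nu Au-B(u,u)$ belongs to $L^1_{\mathrm{loc}}(I;V')$. Thus, \eqref{weak}
holds exactly when $u'\in L^1_{\mathrm{loc}}(I;V')$ and \eqref{NSE} holds a.e.,
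which is the definition used in \cite{CK}.

\begin{thm}[Leray \cite{L34}, Hopf \cite{H51}; see also \cite{CF88}]\label{LH}
For $g\in L^2_{\mathrm{loc}}(\R;V')$, $s\in\R$, and $u_0\in H$, there is a
Leray solution on $[s,\infty)$ with $u(s)=u_0$.
\end{thm}

Put
\[
\gamma(t):=\frac{\norm{g(t)}_{V'}^2}{\nu},\qquad \alpha:=\nu\lambda_1,\qquad
R_0:=\frac{\norm{g}_{L^2_b}^2}{\nu(1-e^{-\alpha})}.
\]
For admissible $r$ and $t\ge r$, Young's inequality turns \eqref{EI} into
\begin{equation}\label{EI2}
\abs{u(t)}^2+\nu\int_r^t\norm{u}^2d\sigma
\le\abs{u(r)}^2+\int_r^t\gamma\,d\sigma.
\end{equation}

\begin{lem}\label{absorbing}
If $T$ is admissible for a Leray-Hopf solution $u$, then for $t\ge T$,
\[
\abs{u(t)}^2-e^{-\alpha(t-T)}\abs{u(T)}^2
\le\int_T^te^{-\alpha(t-\sigma)}\gamma(\sigma)\,d\sigma\le R_0.
\]
\end{lem}

\begin{proof}
Use $\nu\norm{u}^2\ge\alpha\abs{u}^2$ in \eqref{EI2}, and integrate over
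$r\in[T,t]$ against the measure $e^{\alpha T}\delta_T+\alpha e^{\alpha r}dr$.
This measure gives mass $e^{\alpha\sigma}$ to $[T,\sigma]$, so Fubini's
theorem yields
\[
e^{\alpha t}\abs{u(t)}^2+\alpha\int_T^te^{\alpha\sigma}\abs{u}^2d\sigma
\le e^{\alpha T}\abs{u(T)}^2+\alpha\int_T^te^{\alpha r}\abs{u}^2dr
+\int_T^te^{\alpha\sigma}\gamma\,d\sigma.
\]
The integrals of $\abs{u}^2$ cancel, which proves the first inequality. The
second follows by summing over the intervals $[t-k-1,t-k]$, $k\ge0$.
\end{proof}

Fix any $R\ge R_0$, and set
\[
X:=\{u\in H:\abs{u}^2\le R\},\qquad
\dw(u,v):=\sum_{j\ge1}2^{-j}\abs{(u-v,w_j)},
\]
with $\ds$ the norm distance. The ball of \cite{CK} corresponds to $R=2R_0$.
(The square on $\abs{u}$ is missing there and is restored in \cite{CK2}.) All
metrics for the weak topology of $X$ are uniformly equivalent by compactness,
so the choice of $\dw$ is immaterial.

Let $\EE_s$ be the set of Leray-Hopf solutions on $[s,\infty)$ with values in
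$X$. By Theorem~\ref{LH} and Lemma~\ref{absorbing}, it contains a solution
starting from $0$. Restrictions of Leray-Hopf solutions are Leray-Hopf
solutions, so $\EE$ is a generalized evolutionary system. If $R>R_0$, the
lemma also shows that Leray solutions starting in a bounded subset of $H$ stay
in $X$ after a fixed delay. Finally, letting $T\to-\infty$ through admissible
times, we see that a bounded Leray-Hopf solution on $\R$ satisfies
$\abs{v}^2\le R_0$. Hence, $\KK$ consists of all such solutions.

\begin{lem}\label{verify}
The system $\EE$ satisfies A1, A2, and A3.
\end{lem}

\begin{proof}
Let $u_n\in\EE_s$. Since $\abs{u_n}^2\le R$, equation \eqref{weak} gives
\[
\abs{(u_n(b)-u_n(a),w_j)}
\le\big(\nu\lambda_j\sqrt R+R\norm{\nabla w_j}_{L^\infty}\big)(b-a)
+\int_a^b\abs{\langle g,w_j\rangle}\,d\sigma.
\]
The tails of the series for $\dw$ are uniformly small on $X$, so the $u_n$ are
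equicontinuous as maps into the compact space $\Xw$. By the Arzel\`a-Ascoli
theorem, we may pass to a subsequence with $u_n\to u$ in $C([s,\infty);\Xw)$.

Fix $b>s$. Letting $r\downarrow s$ in \eqref{EI2}, we get
\[
\int_s^b\norm{u_n}^2d\sigma\le M:=\frac1\nu\Big(R+\int_s^b\gamma\,d\sigma\Big),
\]
and $u$ obeys the same bound by Fatou's lemma. Therefore, for every $N$,
\[
\int_s^b\abs{u_n-u}^2d\sigma
\le\sum_{j<N}\int_s^b(u_n-u,w_j)^2d\sigma+\frac{4M}{\lambda_N}.
\]
Letting $n\to\infty$ and then $N\to\infty$, we find that $u_n\to u$ in
$L^2(s,b;H)$. Being bounded in $L^2(s,b;V)$, the sequence also converges
weakly in that space. As $b$ is arbitrary, a further subsequence converges
strongly a.e.\ on $[s,\infty)$. This proves A3.

Convergence in $L^2(s,b;H)$ implies that $u_n\otimes u_n\to u\otimes u$ in
$L^1((s,b)\times\mathbb T^3)$, so \eqref{weak} passes to the limit. For a.e.\
$r$, we have $u_n(r)\to u(r)$ strongly, and $r$ is admissible for every $u_n$.
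For such $r$ and any $t\ge r$, the right side of \eqref{EI} converges, while
the left side is weakly lower semicontinuous. Thus, $r$ is admissible for $u$.
We conclude that $u\in\EE_s$, which proves A1.

Lastly, \eqref{EI2} gives
$\abs{u(t)}\le\abs{u(r)}+(\int_r^t\gamma\,d\sigma)^{1/2}$ for every
$u\in\EE_s$ and a.e.\ $r<t$. Since $\gamma$ is integrable on $[s,b]$, A2
follows from the absolute continuity of the integral.
\end{proof}

The last step is where \cite{CK} uses normality of the force. We avoid it
because A2 concerns only a bounded time interval.

\begin{thm}\label{NSEmain}
Let $g$ be translationally bounded in $L^2_{\mathrm{loc}}(\R;V')$. Then $\EE$
has the nonempty weak pullback attractor
\[
\AAw(t)=\{v(t):v\text{ is a bounded Leray-Hopf solution on }\R\}.
\]
It is the largest pullback invariant and the largest pullback quasi-invariant
family, and it coincides with the strong pullback attractor whenever the
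latter exists. The weak tracking property of Corollary~\ref{structure} holds.

If every bounded Leray-Hopf solution on $\R$ is strongly continuous, then
$\AAw(t)$ is a strongly compact strong pullback attractor, and the strong
tracking property of Theorem~\ref{criterion} holds.
\end{thm}

\begin{proof}
Hilbert spaces have the Radon-Riesz property. By Lemma~\ref{verify}, we may
therefore apply Theorem~\ref{exists}, Corollary~\ref{structure}, and
Theorem~\ref{criterion}.
\end{proof}

\begin{rmk}
Tracking from the initial time also fails for the NSEs. Take $R=2R_0$ and a
nonzero force which vanishes for $t<0$. By the first inequality in
Lemma~\ref{absorbing}, all complete trajectories vanish for $t\le0$. Fix $u_0$
with $0<\abs{u_0}^2\le R_0$. For every $s<0$, a Leray solution with $u(s)=u_0$
belongs to $\EE_s$. At time $s$, its weak distance from every complete
trajectory is $\dw(u_0,0)$, which is positive and independent of $s$.
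\end{rmk}

\begin{thebibliography}{99}

\bibitem{B97} J.~M. Ball, \emph{Continuity properties and global attractors of
generalized semiflows and the Navier-Stokes equations}, J. Nonlinear Sci.
\textbf{7} (1997), 475--502.

\bibitem{B} N. Bourbaki, \emph{General Topology, Chapters 1--4}, Springer,
1989.

\bibitem{CLR13} A.~N. Carvalho, J.~A. Langa, and J.~C. Robinson,
\emph{Attractors for Infinite-Dimensional Non-Autonomous Dynamical Systems},
Springer, 2013.

\bibitem{CV02} V.~V. Chepyzhov and M.~I. Vishik, \emph{Attractors for
Equations of Mathematical Physics}, Amer. Math. Soc., 2002.

\bibitem{C09} A. Cheskidov, \emph{Global attractors of evolutionary systems},
J. Dynam. Differential Equations \textbf{21} (2009), 249--268.

\bibitem{CF06} A. Cheskidov and C. Foias, \emph{On global attractors of the 3D
Navier-Stokes equations}, J. Differential Equations \textbf{231} (2006),
714--754.

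\bibitem{CK} A. Cheskidov and L. Kavlie, \emph{Pullback attractors for
generalized evolutionary systems}, arXiv:1310.4917.

\bibitem{CK2} A. Cheskidov and L. Kavlie, \emph{Degenerate pullback attractors
for the 3D Navier-Stokes equations}, arXiv:1403.6200.

\bibitem{CL14} A. Cheskidov and S. Lu, \emph{Uniform global attractors for the
nonautonomous 3D Navier-Stokes equations}, Adv. Math. \textbf{267} (2014),
277--306.

\bibitem{CF88} P. Constantin and C. Foias, \emph{Navier-Stokes Equations},
University of Chicago Press, 1988.

\bibitem{CF94} H. Crauel and F. Flandoli, \emph{Attractors for random
dynamical systems}, Probab. Theory Related Fields \textbf{100} (1994),
365--393.

\bibitem{FT87} C. Foias and R. Temam, \emph{The connection between the
Navier-Stokes equations, dynamical systems, and turbulence theory}, in
Directions in Partial Differential Equations, Academic Press, 1987, 55--73.

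\bibitem{H51} E. Hopf, \emph{\"Uber die Anfangswertaufgabe f\"ur die
hydrodynamischen Grundgleichungen}, Math. Nachr. \textbf{4} (1951), 213--231.

\bibitem{L34} J. Leray, \emph{Sur le mouvement d'un liquide visqueux
emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{L23} S. Lu, \emph{Strongly compact strong trajectory attractors for
evolutionary systems and their applications}, arXiv:1811.05783.

\bibitem{LWZ05} S. Lu, H. Wu, and C. Zhong, \emph{Attractors for nonautonomous
2D Navier-Stokes equations with normal external forces}, Discrete Contin. Dyn.
Syst. \textbf{13} (2005), 701--719.

\bibitem{R06} R. Rosa, \emph{Asymptotic regularity conditions for the strong
convergence towards weak limit sets and weak attractors of the 3D
Navier-Stokes equations}, J. Differential Equations \textbf{229} (2006),
257--269.

\bibitem{S96} G.~R. Sell, \emph{Global attractors for the three-dimensional
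Navier-Stokes equations}, J. Dynam. Differential Equations \textbf{8} (1996),
1--33.

\bibitem{V11} D. Vorotnikov, \emph{Asymptotic behaviour of the non-autonomous
3D Navier-Stokes problem with coercive force}, arXiv:1008.4569.

\bibitem{Z23} S. Zelik, \emph{Attractors. Then and now}, Russian Math. Surveys
\textbf{78} (2023), 635--777.

\end{thebibliography}

\end{document}
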